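\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\F}{{\bf F}}

\begin{document}

\title[$K3$ surfaces and small discriminant groups]{$K3$ surfaces, cyclotomic polynomials and small discriminant groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger proved that every polynomial $\Phi_m^r$ of degree at most $20$, with $m \geqslant 3$, is the characteristic polynomial of an automorphism of a complex projective $K3$ surface acting on its transcendental lattice. This note gives a short proof. Up to degree $18$, one elementary construction and classical theorems on indefinite lattices cover all $m$ and $r$ at once. Degree $20$ comes down to three known surfaces and a lattice of rank $6$.
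\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective $K3$ surface, with Picard lattice $S_X$ and transcendental lattice $T_X$. Fix integers $m \geqslant 3$ and $r \geqslant 1$, write $\Phi_m$ for the $m$-th cyclotomic polynomial, and put
$$C = \Phi_m^r, \qquad n = \deg(C) = r\varphi(m).$$
Call $C$ {\it realizable} if it is the characteristic polynomial of $a^*|T_X$ for some such $X$ and some $a \in {\rm Aut}(X)$. As $n$ is even and $T_X$ has rank at most $21$, this forces $n \leqslant 20$. The main result of Bayer-Fluckiger's paper \cite{B24} says that there is no other restriction.

\medskip
\noindent
{\bf Proposition 1} (\cite{B24}, Proposition 1){\bf .} {\it If $n \leqslant 20$, then $C$ is realizable.}

\medskip
The image of ${\rm Aut}(X)$ in ${\rm O}(T_X)$ is a finite cyclic group (\cite{H}, Corollary 3.3.4); let $m_X$ be its order.

\medskip
\noindent
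{\bf Corollary 1} (\cite{B24}, Corollary 1){\bf .} {\it Every even $m \geqslant 4$ with $\varphi(m) \leqslant 20$ is of the form $m_X$.}

\medskip
The proof in \cite{B24} prescribes the characteristic polynomial on the whole of $H^2(X,\Z)$, and appeals to the local-global theory of isometries of unimodular lattices of \cite{BT} and \cite{B22}. It separates cases according to $C(\pm 1)$, the parity of $r$ and the residue of $n$ modulo $8$. Three polynomials require auxiliary Salem polynomials and computer calculations. In degrees $18$ and $20$ it also uses computations of Hasse-Witt invariants and a $2$-adic theorem of Takada \cite{T}.

\medskip
None of this is used here. For $n \leqslant 18$ we construct only the transcendental lattice, and never specify the action on the Picard lattice. What makes this possible is the following statement, which holds in every degree.

\medskip
\noindent
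{\bf Theorem A.} {\it Let $c$ be even, with $0 \leqslant c \leqslant n$. There is an even lattice $T$ of signature $(c,n-c)$ such that

\medskip
$\bullet$ $T$ has an isometry $t$ with $\Phi_m(t) = 0$;

\medskip
$\bullet$ the discriminant group of $T$ can be generated by two elements.}

\medskip
Its proof needs only linear algebra. When $c = 2$ and $n \leqslant 18$, Nikulin's embedding theorem extends $t$ to the $K3$ lattice, and after a correction by reflections the Torelli theorem turns the extension into an automorphism. When $n = 20$, either $m$ divides $44$, $50$ or $66$, and we use three surfaces of Kond\=o \cite{Ko}, or $m$ is $8$ or $12$, and we write down an isometry of the $K3$ lattice.

\medskip
The lattices of Theorem A are twists of principal lattices in the sense of McMullen (\cite{Mc}, \S 5; see also Gross and McMullen \cite{GM}). Such lattices over cyclotomic fields have been combined with Nikulin's theorem before, by Brandhorst (\cite{Bra}, \S 5) and by Bayer-Fluckiger \cite{B25}, to determine $K3$ surfaces from their discriminant groups. We add two observations. Working with $\Z[x]/(\Phi_m(x^r))$ gives a cyclic module whatever the value of $r$. Moreover, a twist of the form $1 + N\beta$ produces any required signature while keeping the number of generators of the discriminant group at most two.

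\medskip
The paper \cite{B24} also studies automorphisms acting trivially on $S_X$, and isometries of finite order of unimodular lattices of other signatures. Those results are neither used nor reproved in this note.

\medskip
Sections \ref{K3} and \ref{isometries} contain what we need on $K3$ surfaces and on lattices. Theorem A is proved in \S \ref{small}, and Proposition 1 in \S \ref{first} and \S \ref{second}.

\section{$K3$ surfaces}\label{K3}

A {\it lattice} is a free $\Z$-module of finite rank with a non-degenerate integral symmetric bilinear form, written $u.v$. A {\it $K3$ lattice} is an even unimodular lattice of signature $(3,19)$. If $S$ has signature $(1,s)$, then the vectors of positive square in $S \otimes \R$ form two opposite cones, and ${\rm O}^+(S)$ denotes the group of isometries of $S$ that do not exchange them.

\medskip
The following facts are standard.

\medskip
(K 1) Let $L$ be a $K3$ lattice, and let $\omega \in L \otimes \CC$ satisfy $\omega.\omega = 0$ and $\omega.\overline\omega > 0$. Then $L$ can be identified with $H^2(X,\Z)$ for some $K3$ surface $X$, in such a way that $H^{2,0}(X) = \CC\omega$ (surjectivity of the period map, \cite{H}, Theorem 7.4.1).

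\medskip
(K 2) We have $S_X = L \cap \omega^{\perp}$. If $S_X$ contains a vector of positive square, then $X$ is projective (\cite{BHPV}, Theorem IV.6.2). In this case $T_X = S_X^{\perp}$, and $T_X$ is the smallest primitive sublattice of $L$ whose complexification contains $\omega$ (\cite{H}, Lemma 3.3.1).

\medskip
(K 3) Let $X$ be projective, and let $g \in {\rm O}(L)$ be such that $g(\omega) \in \CC\omega$ and $g|S_X \in {\rm O}^+(S_X)$. There is a product $w$ of reflections in $(-2)$-vectors of $S_X$ such that $wg$ preserves the ample cone (\cite{H}, \S 8.2), and then $wg = a^*$ for some $a \in {\rm Aut}(X)$ (Torelli theorem, \cite{H}, Theorem 7.5.3).

\begin{lemma}\label{multiplier}
Suppose that an automorphism $a$ of a projective $K3$ surface $X$ multiplies $\omega$ by a primitive $k$-th root of unity. Then $\Phi_k(a^*)$ vanishes on $T_X$. In particular, the characteristic polynomial of $a^*|T_X$ is a power of $\Phi_k$.
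\end{lemma}

\noindent
{\bf Proof.} The kernel of $\Phi_k(a^*)$ is primitive, and its complexification contains $\omega$. By (K 2) it contains $T_X$. \qed

\medskip
The next lemma is the usual passage from isometries to automorphisms; compare \cite{Mc}, Theorem 6.1 and \cite{B24}, \S 10.

\begin{lemma}\label{criterion}
Let $L$ be a $K3$ lattice, let $T \subset L$ be a primitive sublattice of signature $(2,n-2)$, and set $S = T^{\perp}$. Suppose that $g \in {\rm O}(L)$ stabilizes $T$, and that

\medskip
{\rm (i)} $\Phi_m(g)$ vanishes on $T$;

\medskip
{\rm (ii)} $g|S \in {\rm O}^+(S)$.

\medskip
\noindent
Then $C$ is realizable.
\end{lemma}

\noindent
{\bf Proof.} By (i), $T \otimes \CC$ is the sum of the eigenspaces $V_{\zeta}$ of $g$, where $\zeta$ runs over the primitive $m$-th roots of unity. They are mutually orthogonal for the hermitian form $u.\overline v$, and $T$ contains a vector of positive square. Hence we can choose $\zeta$ such that the open set
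$$\Omega = \{\omega \in V_{\zeta} \ | \ \omega.\overline\omega > 0\}$$
is not empty. Since $\zeta^2 \neq 1$, every $\omega \in V_{\zeta}$ satisfies $\omega.\omega = 0$.

\medskip
A vector of $T$ orthogonal to $V_{\zeta}$ is, by Galois conjugation, orthogonal to all the eigenspaces, and so is zero. Thus the non-zero vectors of $T$ define countably many hyperplanes of $V_{\zeta}$. Take $\omega \in \Omega$ outside all of them. Then $L \cap \omega^{\perp} = S$, and this lattice has signature $(1,21-n)$. By (K 1) and (K 2) we obtain a projective $K3$ surface $X$ with $S_X = S$ and $T_X = T$.

\medskip
By (ii) and (K 3), there is an automorphism $a$ with $a^* = wg$, where $w$ is the identity on $T$. By (i), the characteristic polynomial of $a^*|T_X = g|T$ is a power of $\Phi_m$. It has degree $n$, so it equals $C$. \qed

\section{Extending isometries of lattices}\label{isometries}

\begin{notation}
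The dual of a lattice $T$ is written $T^{\sharp}$, and its discriminant group is $\Delta(T) = T^{\sharp}/T$. Let $\ell(T)$ be the minimal number of generators of $\Delta(T)$. It is the maximum, over all primes $p$, of the dimension of $\Delta(T)/p\Delta(T)$ over $\F_p$.
\end{notation}

We quote two classical theorems.

\begin{theo}[Nikulin \cite{N}, Theorem 1.14.4; see also \cite{H}, Theorem 14.1.12]\label{Nikulin}
Let $L$ be an even unimodular lattice of signature $(l_+,l_-)$, and let $T$ be an even lattice of signature $(t_+,t_-)$. Suppose that $t_+ < l_+$, $t_- < l_-$ and
$$\ell(T) + 2 \leqslant {\rm rank}(L) - {\rm rank}(T).$$
Then there is a primitive embedding $i : T \to L$, and every primitive embedding of $T$ in $L$ is of the form $g \circ i$ with $g \in {\rm O}(L)$.
\end{theo}

\begin{theo}[see Cassels \cite{Cas}, Chapter 9, Theorem 1.5]\label{Hasse}
A non-degenerate indefinite integral quadratic form in at least $4$ variables represents over $\Z$ every non-zero integer that it represents over $\Z_p$ for all primes $p$.
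\end{theo}

\begin{prop}\label{extension}
Let $T$ be an even lattice of signature $(2,n-2)$, with $n \leqslant 18$ and $\ell(T) \leqslant 2$. Then $T$ is a primitive sublattice of a $K3$ lattice $L$, and every $t \in {\rm O}(T)$ extends to an isometry of $L$ whose restriction to $S = T^{\perp}$ lies in ${\rm O}^+(S)$.
\end{prop}

\noindent
{\bf Proof.} Theorem \ref{Nikulin} gives a primitive embedding $i$. Applied to the embedding $i \circ t$, it also gives an extension $g \in {\rm O}(L)$ of $t$. It is now enough to find $h \in S$ with $h.h = 2$. Indeed, the reflection $\sigma(v) = v - (v.h)h$ is then an isometry of $L$ that fixes $T$ pointwise and sends $h$ to $-h$. It exchanges the two cones of $S$, so one of $g$ and $\sigma g$ is as required.

\medskip
The lattice $S$ is indefinite of rank $22 - n \geqslant 4$. Put $Q(v) = (v.v)/2$. By Theorem \ref{Hasse}, we only have to solve $Q(v) = 1$ in $S \otimes \Z_p$ for each prime $p$.

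\medskip
As $L$ is unimodular, $\Delta(S) \simeq \Delta(T)$. The radical of the bilinear form on $S/pS$ has the same dimension as $\Delta(S)/p\Delta(S)$, that is, at most $2$. Hence $S/pS$ contains a non-degenerate plane (for $p = 2$, note that the bilinear form is alternating). On this plane $Q$ takes the value $1$: for odd $p$ this holds for every non-degenerate binary form over $\F_p$, and for $p = 2$ it holds because $Q$ is not identically zero there. The solution so obtained is not in the radical, so it lifts to $S \otimes \Z_p$ by Hensel's lemma. \qed

\section{Cyclotomic polynomials and small discriminant groups}\label{small}

In this section we prove Theorem A. The first lemma will serve again in \S \ref{second}.

\begin{notation}\label{ring}
Let $F \in \Z[x]$ be monic of degree $2d \geqslant 2$, and suppose that $x^{2d}F(x^{-1}) = \varepsilon F(x)$ with $\varepsilon = \pm 1$. Set $A = \Z[x]/(F)$. Since $F(0) = \varepsilon$, the element $x$ is a unit of $A$, and any $2d$ consecutive powers of $x$ form a basis of $A$. Let $u \mapsto \overline u$ be the involution of $A$ with $\overline x = x^{-1}$. Define a linear form $\lambda : A \to \Z$ by
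$$\lambda(x^k) = 0 \ \text{ for } |k| < d, \qquad \lambda(x^d) = 1,$$
and put $b(u,v) = \lambda(u \overline v)$. Clearly $b(xu,xv) = b(u,v)$.
\end{notation}

\begin{lemma}\label{form}
The bilinear form $b$ is unimodular, and $\lambda(\overline u) = -\varepsilon\lambda(u)$ for all $u \in A$.
\end{lemma}

\noindent
{\bf Proof.} The matrix with entries $b(x^{d+i},x^j) = \lambda(x^{d+i-j})$, where $0 \leqslant i,j < 2d$, is triangular with $1$'s on the diagonal. This proves the first assertion. Applying $\lambda$ to $x^{-d}F(x) = 0$ gives $\lambda(x^{-d}) = -\varepsilon$, so the second holds on the basis $x^{1-d},\dots,x^d$. \qed

\bigskip
\noindent
{\bf Proof of Theorem A.} Take $F(x) = \Phi_m(x^r)$, so that $2d = n$ and $\varepsilon = 1$. Put $y = x + x^{-1}$ and $\delta = x - x^{-1}$. For $\alpha$ in the subring $\Z[y]$ of $A$, set
$$q_{\alpha}(u,v) = b(\alpha\delta u,v) = \lambda(\alpha x u \overline v) + \lambda(\alpha x v \overline u),$$
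where the second equality comes from Lemma \ref{form}. The form $q_{\alpha}$ is therefore symmetric and even. Multiplication by $x^r$ is an isometry $t$ of $q_{\alpha}$, and $\Phi_m(t) = 0$. It remains to choose $\alpha$.

\medskip
{\it The signature.} The roots of $F$ are simple and of absolute value $1$. None is real, because $m \geqslant 3$; in particular $\delta$ is invertible in $A \otimes \Q$. Write the roots as $z_1,\overline z_1,\dots,z_d,\overline z_d$. Evaluation at $z_1,\dots,z_d$ identifies $A \otimes \R$ with $\CC^d$, and the involution with complex conjugation. The coordinates of $\alpha u \overline u$ are the real numbers $\alpha(z_j)|u(z_j)|^2$. Hence
\begin{equation}\label{signature}
q_{\alpha}(u,u) = \sum_{j=1}^d \mu_j\, \alpha(z_j)\, |u(z_j)|^2,
\end{equation}
with real constants $\mu_j$ independent of $\alpha$ and $u$. No $\mu_j$ is zero, since $q_1$ is non-degenerate.

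\medskip
The $d$ real numbers $y(z_j)$ are distinct. We can therefore find $\beta \in \Z[y]$ such that

\medskip
$\bullet$ the numbers $\beta(z_1),\dots,\beta(z_d)$ are distinct;

\medskip
$\bullet$ $\mu_j\beta(z_j)$ is positive for $j \leqslant c/2$ and negative for $j > c/2$.

\medskip
\noindent
Indeed, interpolation gives a real polynomial in $y$ satisfying these open conditions; approximate it by a rational one, and multiply by a positive common denominator. Each of $y$ and $\beta$ takes exactly $d$ values on the roots of $F$, so both have minimal polynomial of degree $d$. Thus the inclusion $\Q[\beta] \subset \Q[y]$ is an equality. It follows that every sufficiently divisible integer $N > 0$ satisfies
\begin{equation}\label{N}
Ny \in \Z[\beta], \qquad N \in \delta A, \qquad N|\beta(z_j)| > 1 \ \text{ for all } j.
\end{equation}
Fix such an $N$, and set
$$\alpha = 1 + N\beta, \qquad T = (A,q_{\alpha}).$$
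Each $\alpha(z_j)$ has the sign of $\beta(z_j)$. By (\ref{signature}), $T$ is an even lattice of signature $(c,n-c)$.

\medskip
{\it The discriminant group.} Since $b$ is unimodular, we have $T^{\sharp} = (\alpha\delta)^{-1}A$. So for any prime $p$, the group $\Delta(T)/p\Delta(T)$ is isomorphic to $D = A/(p,\alpha\delta)$, which is an $\F_p$-algebra generated by $x$.

\medskip
If $p$ divides $N$, then $\alpha = 1$ in $D$. Hence $\delta = 0$ in $D$, that is, $x^2 = 1$.

\medskip
If $p$ does not divide $N$, then $\delta$ is a unit of $D$ by (\ref{N}). Hence $\alpha = 0$ in $D$, so $\beta = -1/N$ is a scalar. By (\ref{N}) again, $y$ is a scalar, and we have $x^2 = yx - 1$.

\medskip
In both cases $D$ is spanned by $1$ and $x$. Therefore $\ell(T) \leqslant 2$. \qed

\section{Proof of Proposition 1 - degree at most $18$}\label{first}

\begin{prop}\label{18}
If $n \leqslant 18$, then $C$ is realizable.
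\end{prop}

\noindent
{\bf Proof.} Let $T$ and $t$ be given by Theorem A with $c = 2$. Proposition \ref{extension} extends $t$ to an isometry of a $K3$ lattice satisfying the hypotheses of Lemma \ref{criterion}. \qed

\section{Proof of Proposition 1 - degree $20$}\label{second}

Suppose now that $n = 20$. Then $\varphi(m)$ divides $20$, so $m$ is one of
$$3,\ 4,\ 6; \qquad 5,\ 8,\ 10,\ 12; \qquad 11,\ 22; \qquad 25,\ 33,\ 44,\ 50,\ 66.$$
Apart from $8$ and $12$, each of these numbers divides $44$, $50$ or $66$.

\begin{prop}\label{Kondo}
If $n = 20$ and $m$ divides $44$, $50$ or $66$, then $C$ is realizable.
\end{prop}

\noindent
{\bf Proof.} We use three projective $K3$ surfaces $X_k$ that go back to Kond\=o \cite{Ko}; see also \cite{MO}, Proposition 4 and \cite{Ke}, Example 3.1. They are the minimal models of the affine surfaces in the table below. The surfaces $X_{44}$ and $X_{66}$ are elliptic $K3$ surfaces in Weierstrass form over the $s$-line, and $X_{50}$ is a double plane branched along a smooth sextic. On each, the holomorphic $2$-form is $\omega = ds \wedge du/v$. With $\zeta_j = e^{2\pi i/j}$, the table also defines an automorphism $a_k$ of $X_k$.
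$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
k & X_k & a_k(s,u,v) & a_k^*\omega/\omega \\ \hline
44 & v^2 = u^3 + u + s^{11} & (-\zeta_{11}s,\ -u,\ iv) & -i\zeta_{11} \\
50 & v^2 = 1 + u^5 + us^5 & (\zeta_{25}s,\ \zeta_{25}^{-5}u,\ -v) & -\zeta_{25}^{-4} \\
66 & v^2 = u^3 + 1 + s^{11} & (\zeta_{11}s,\ \zeta_3u,\ -v) & -\zeta_3\zeta_{11}
\end{array}$$
In each row the last entry is a primitive $k$-th root of unity. By Lemma \ref{multiplier}, the rank of $T_{X_k}$ is a multiple of $\varphi(k) = 20$, so it is $20$. If $m$ divides $k$, then $a_k^{k/m}$ multiplies $\omega$ by a primitive $m$-th root of unity. By the same lemma, its characteristic polynomial on $T_{X_k}$ is $C$. \qed

\begin{prop}\label{8 and 12}
The polynomials $\Phi_8^5$ and $\Phi_{12}^5$ are realizable.
\end{prop}

\noindent
{\bf Proof.} Let $m = 8$ or $12$, and take $F = (x^2-1)\Phi_m$ in Notation \ref{ring}, so that $d = 3$ and $\varepsilon = -1$. By Lemma \ref{form}, $b$ is symmetric and unimodular. It is even, since $b(x^i,x^i) = \lambda(1) = 0$. Its signature is $(3,3)$, since it vanishes on the span of $1, x, x^2$.

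\medskip
Put $e_{\pm} = (x \pm 1)\Phi_m(x)$, so that $xe_{\pm} = \pm e_{\pm}$ in $A$. As $e_{\pm}$ is monic of degree $5$, we have $\lambda(e_{\pm}) = \lambda(x^{-2}e_{\pm}) = 1$. Hence $b(e_{\pm},v) = v(\pm 1)$ for all $v \in A$, and in particular
$$b(e_+,e_+) = 2\Phi_m(1) > 0, \quad b(e_-,e_-) = -2\Phi_m(-1) < 0, \quad b(e_+,e_-) = 0.$$
The orthogonal complement $T_0$ of $e_+$ and $e_-$ thus has signature $(2,2)$. It is equal to $(x^2-1)A$, so it is annihilated by $\Phi_m(x)$.

\medskip
The negative definite lattice $E_8$ has an isometry $f$ with characteristic polynomial $\Phi_{24} = x^8 - x^4 + 1$ (the class $E_8(a_1)$ of its Weyl group; see \cite{Car}). Note that $\Phi_m(f^{24/m}) = 0$. Set
$$L = (A,b) \oplus E_8 \oplus E_8, \quad T = T_0 \oplus E_8 \oplus E_8, \quad g = x \oplus f^{24/m} \oplus f^{24/m}.$$
Then $L$ is a $K3$ lattice, $T$ is a $g$-stable primitive sublattice of signature $(2,18)$, and $\Phi_m(g)$ vanishes on $T$. Moreover $g$ fixes the vector $e_+ \in T^{\perp}$, which has positive square, so $g|T^{\perp} \in {\rm O}^+(T^{\perp})$. Now apply Lemma \ref{criterion}. \qed

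\begin{remark}
Unimodular forms on cyclic modules, such as $(A,b)$ above, also appear in the hypergeometric construction of $K3$ automorphisms by Iwasaki and Takada \cite{IT}.
\end{remark}

\noindent
{\bf Proof of Proposition 1.} Since $n$ is even, Propositions \ref{18}, \ref{Kondo} and \ref{8 and 12} cover all cases. \qed

\medskip
\noindent
{\bf Proof of Corollary 1.} We argue as in \cite{B24}. Let $X$ realize $\Phi_m$; then $m$ divides $m_X$. Applying Lemma \ref{multiplier} to a generator of the image of ${\rm Aut}(X)$ in ${\rm O}(T_X)$ gives $\varphi(m_X) \leqslant {\rm rank}(T_X) = \varphi(m)$. Every proper multiple $m'$ of the even integer $m$ has $\varphi(m') > \varphi(m)$, so $m_X = m$. \qed

\end{document}
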